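\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Manipulable outcomes of scoring voting rules\\ in finite electorates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When voters are divisible, the profiles at which a coalition can manipulate a scoring rule with $m$ alternatives are described by $m-1$ inequalities. With finitely many voters these inequalities are no longer sufficient. For every scoring rule and every coalition size, we give explicit margins that make them sufficient, and we show that none of these margins can be lowered in general. For rules with equal steps, such as Borda, truncated Borda and the approval rules, this yields an exact characterization whenever the coalition has at least $m-2$ members. The bound $m-2$ is best possible for this class. We also prove that the smaller margins found by Raicu for sufficiently large sizes hold beyond an explicit polynomial threshold, for arbitrary real weights.
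\end{abstract}

\section{Introduction}\label{intro}

By the theorem of \citet{Gibbard} and \citet{Satterthwaite}, no reasonable voting rule with three or more alternatives is immune to strategic voting. One is thus led to ask at which profiles a given rule can be manipulated by a coalition. Answers were obtained by \citet{LM} for the Plurality rule and by \citet{MT} for scoring rules with three alternatives and large electorates. \citet{DT} treated all scoring rules and any number $m$ of alternatives. Their main theorem characterizes the manipulable profiles by $m-1$ inequalities, in the limit where the coalition can be split in arbitrary proportions. They also show by an example that the theorem fails for a finite number of voters.

The finite problem is harder: for the Borda rule it is NP-complete already with two manipulators \citep{BNW,DKNW}. One line of work therefore enlarges the coalition, by one voter for the Borda rule \citep{ZPR} and by at most $m-2$ voters for a general scoring rule \citep{XCP}. \citet{KHH} keep the coalition fixed and approximate the best winning margin.

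The closest earlier work is that of \citet{Raicu}, who studies the same problem in terms of balls and bins. For integer weights, he proves that the necessary inequalities become sufficient when explicit constants are added to them, provided that the number $c$ of manipulators is large enough in terms of the weights. His constants are optimal when the weights are distinct. For rules with equal steps they give an exact criterion for large $c$. \citet{GHZ} state an exact criterion for such rules with no condition on $c$. Some condition is needed (Proposition~\ref{sharp}(iv)), and we do not use their statement.

The goal of this paper is to extend the theorem of Diss and Tsvelikhovskiy to every finite electorate. We obtain three results.
\begin{enumerate}
\item For every real weight vector and \emph{every} $c\geq1$, the inequalities are sufficient once explicit margins are added (Theorem~\ref{main}(b)). For each $m$ and $c$, each margin is attained by some rule.
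\item For rules with equal steps, a rounded form of the inequalities is necessary and sufficient whenever $c\geq m-2$ (Corollary~\ref{exact}). This threshold is optimal for the class, and the rounded form is not sufficient for any rule outside the class.
\item Raicu's constants are valid, for all real weights, as soon as $c\geq m^3\Gamma/\gamma$ (Theorem~\ref{main}(c)). Here $\Gamma$ and $\gamma$ are the largest and smallest nonzero steps between the weights after the first. The linear dependence on $\Gamma/\gamma$ is optimal.
\end{enumerate}
One might hope for an exact and efficiently checkable system for all rules when $c\geq m-2$. We show that there is none unless $\mathrm{P}=\mathrm{NP}$.

Section~\ref{prelim} sets up the framework. Section~\ref{conditions} begins with three alternatives and then gives the general results. Section~\ref{numerical} contains numerical illustrations, and Section~\ref{concl} concludes. The hardness proof is in Appendix~A.

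\section{Preliminary definitions}\label{prelim}

Each of $n$ voters ranks the alternatives $A_1,\dots,A_m$, where $m\geq3$. A \emph{scoring rule} is given by real weights $w_1\geq\dots\geq w_m$ with $w_1>w_m$. An alternative earns $w_r$ points from each ballot that ranks it $r$-th, and the highest total wins. Let $A_1$ be the sincere winner. For $k\neq1$, the coalition $Coal_{A_k}$ consists of the voters who prefer $A_k$ to $A_1$, and $c\geq1$ denotes their number.

\begin{defn}
A profile is \emph{manipulable} by $Coal_{A_k}$ if its members can change their ballots so that $A_k$ obtains strictly more points than every other alternative, all other ballots being unchanged.
\end{defn}

The alternatives other than $A_k$ are called \emph{rivals}. The \emph{lead} $d(A_k,A_i)$ is the difference between the scores of $A_k$ and $A_i$ when the other voters have voted and the coalition has given $cw_1$ points to $A_k$ and nothing else. We number the rivals $1,\dots,m-1$ so that their leads satisfy $d_1\leq\dots\leq d_{m-1}$. We also list the weights $w_2,\dots,w_m$ in increasing order, $v_i=w_{m+1-i}$, and put
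\[
D_j=d_1+\dots+d_j,\qquad V_j=v_1+\dots+v_j,\qquad D_0=V_0=0.
\]
The differences $v_{i+1}-v_i$ are the \emph{steps} of the rule. If they are not all zero, $\Gamma$ is the largest step and $\gamma$ is the smallest nonzero step.

\begin{defn}
Take $c$ \emph{tokens} of value $v_i$ for each $i$. A \emph{distribution} gives $c$ tokens to each rival, and $y_i$ denotes the total value given to rival $i$. It is \emph{successful} if $y_i<d_i$ for all $i$. We say that \emph{the first $j$ rivals can be served} if the $cj$ tokens corresponding to $v_1,\dots,v_j$ can be distributed to the rivals $1,\dots,j$ in this way.
\end{defn}

The following observation is standard; see \citet[Theorem 2]{DKNW}.

\begin{lem}\label{tokens}
A profile is manipulable by $Coal_{A_k}$ if and only if a successful distribution exists.
\end{lem}

\begin{proof}
Moving $A_k$ to the top of a ballot cannot hurt it against any rival, so a manipulation gives a successful distribution. Conversely, a distribution is a $c$-regular bipartite multigraph between the rivals and the positions $2,\dots,m$. By K\"onig's theorem it splits into $c$ perfect matchings, and these are the required ballots.
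\end{proof}

Our positive results hold for arbitrary real leads, hence for every profile and also for coalitions that are not maximal. In statements of optimality and hardness the leads are treated as free data, as is usual in the computational literature, unless a profile is exhibited.

\section{Conditions describing manipulability}\label{conditions}

We first look at three alternatives, with $w=(1,\lambda,0)$ and $0<\lambda\leq1$. For divisible voters the conditions are $d_1>0$ and $d_1+d_2>\lambda c$. A finite coalition has to hand out $c$ indivisible tokens of value $\lambda$, and rival $i$ can take at most $\lceil d_i/\lambda\rceil-1$ of them. Manipulation is therefore possible exactly when
\begin{equation}\label{three}
d_1>0\quad\text{and}\quad\lceil d_1/\lambda\rceil+\lceil d_2/\lambda\rceil\geq c+2.
\end{equation}
In particular, $d_1>0$ and $d_1+d_2>\lambda c+\lambda$ suffice. So the first inequality needs no margin and the second needs a margin of one step.

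We now define the margins for general $m$. For $1\leq j\leq m-1$ let
\[
\ell_j=\Big\lceil\frac{j-1}{c}\Big\rceil,\qquad \Delta_j=\max\{v_{i+\ell_j}-v_i : 1\leq i\leq j-\ell_j\}.
\]
Thus $\Delta_1=0$, and for $c\geq j-1$ the number $\Delta_j$ is the largest step among $v_1,\dots,v_j$. Next, let $v_1,\dots,v_j$ take the distinct values $u_1<\dots<u_r$ with multiplicities $\mu_1,\dots,\mu_r$. Put $b_j=0$ if $r=1$, and otherwise
\[
b_j=\sum_{l=1}^{r-1}\mu_l(u_{l+1}-u_l)+(\mu_r-1)(u_r-u_{r-1}).
\]
These are the constants of \citet{Raicu}, rewritten for strict inequalities and real weights. We always have $b_j\leq(j-1)\Delta_j$, and $b_j=v_j-v_1$ when the weights are distinct.

\begin{thm}\label{main}
Consider any scoring rule with $m\geq3$ alternatives, any finite profile and a coalition $Coal_{A_k}$ of size $c\geq1$.
\begin{enumerate}
\item[(a)] If the profile is manipulable by $Coal_{A_k}$, then
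\begin{equation}\label{nec}
D_j>cV_j\qquad(j=1,\dots,m-1).
\end{equation}
\item[(b)] The profile is manipulable by $Coal_{A_k}$ if
\begin{equation}\label{suf}
D_j>cV_j+(j-1)\Delta_j\qquad(j=1,\dots,m-1).
\end{equation}
\item[(c)] Suppose that the steps are not all zero and that $c\geq m^3\Gamma/\gamma$. Then the profile is manipulable by $Coal_{A_k}$ if
\begin{equation}\label{suflarge}
D_j>cV_j+b_j\qquad(j=1,\dots,m-1).
\end{equation}
\end{enumerate}
\end{thm}

System \eqref{nec} consists of the strategic inequalities of \citet{DT}. The margins are bounded independently of $n$, so dividing by $n$ and letting $n\to\infty$ gives back their conditions.

The proof rests on two lemmas. The first uses the fact that an extreme fractional assignment is supported on a forest, an idea familiar from \citet{LST}. Here it is applied to a polytope of orderings of the tokens, so that only tokens of nearby values get mixed.

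\begin{lem}\label{rounding}
Let $t_1\leq\dots\leq t_{cq}$ be tokens, and let $\Delta\geq0$ be such that any $q$ consecutive tokens differ by at most $\Delta$. Put $f(a)=t_1+\dots+t_a$. Suppose that $d_1\leq\dots\leq d_q$ and
\[
d_1+\dots+d_j>f(cj)+(j-1)\Delta\qquad(j=1,\dots,q).
\]
Then the tokens can be distributed to $q$ rivals, $c$ to each, so that rival $i$ receives less than $d_i$.
\end{lem}

\begin{proof}
\emph{Step 1. A fractional distribution.} Let $T_j=f(cj)-f(c(j-1))$, and consider the nondecreasing vector $T'=(T_1,T_2+\Delta,\dots,T_q+\Delta)$. For small $\varepsilon>0$, every partial sum of $z=(d_1-\varepsilon,\dots,d_q-\varepsilon)$ is at least the corresponding partial sum of $T'$.

It follows, as in the theorem of \citet{Rado}, that $z$ is coordinatewise at least some convex combination of permutations of $T'$. Indeed, otherwise there is a vector $\lambda\geq0$ with $\lambda\cdot z$ smaller than the product of $\lambda$ with every permutation of $T'$. But the decreasing rearrangement $\lambda^*$ of $\lambda$ satisfies $\lambda\cdot z\geq\lambda^*\cdot z\geq\lambda^*\cdot T'$, by the rearrangement inequality and summation by parts.

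Hence there are a convex combination $x$ of permutations of $(T_1,\dots,T_q)$ and numbers $s_i\geq0$ such that
\begin{equation}\label{xs}
s_1+\dots+s_q=\Delta,\qquad x_i+\Delta-s_i<d_i\quad(i=1,\dots,q).
\end{equation}

\emph{Step 2. A forest.} Give each rival $c$ \emph{slots}. For a real vector $\xi$ indexed by the slots and a set $U$ of slots, write $\xi(U)=\sum_{e\in U}\xi_e$. Consider the polytope of all $\xi$ such that $\xi(U)\geq f(|U|)$ for every $U$ and the slots of rival $i$ sum to $x_i$ for every $i$. It is nonempty, because $x$ is an average of the totals of actual distributions. Let $\xi$ be an extreme point.

Call $U$ \emph{tight} if $\xi(U)=f(|U|)$. The empty set and the set of all slots are tight. Since $f$ is convex, unions and intersections of tight sets are tight. Take a maximal chain of tight sets $\emptyset=U_0\subset U_1\subset\cdots$, and call the differences $U_l\setminus U_{l-1}$ \emph{blocks}. Every tight set $U$ is a union of blocks, since otherwise some $U_{l-1}\cup(U\cap U_l)$ could be inserted in the chain.

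Form the bipartite multigraph on rivals and blocks in which each slot is an edge joining its rival to its block. Suppose it has a cycle, possibly of length two. Adding and subtracting a small number alternately along the cycle preserves the sum of each rival and of each block, hence of each tight set. This can be done with either sign, which contradicts extremality. So the graph is a forest. In particular, the slots of a block belong to different rivals, and a block has at most $q$ slots.

Allot to the block $B=U_l\setminus U_{l-1}$ the tokens with indices $|U_{l-1}|+1,\dots,|U_l|$, and call them $\tau_1\leq\dots\leq\tau_{|B|}$. They differ by at most $\Delta$. For $U\subseteq B$ we have
\begin{equation}\label{block}
\xi(U)=\xi(U_{l-1}\cup U)-\xi(U_{l-1})\geq\tau_1+\dots+\tau_{|U|}.
\end{equation}

\emph{Step 3. Sharing out the margin.} In each tree of the forest, increase the $s_i$ if necessary so that they sum to $\Delta$ over the rivals of that tree. The inequalities in \eqref{xs} remain true. Deleting a slot $e$ cuts its tree into two parts. Let $a_e$ be the sum of the $s_i$ over the part containing the block of $e$. Then $\Delta-a_e\geq0$ is the sum over the other part, and
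\begin{equation}\label{allow}
\sum_{e\text{ slot of }i}a_e=\Delta-s_i\ \text{ for each rival }i,\qquad \sum_{e\in B}(\Delta-a_e)=\Delta\ \text{ for each block }B.
\end{equation}
The first identity holds because the parts in question partition the rivals of the tree other than $i$. The second holds because they partition all rivals of the tree.

\emph{Step 4. Rounding.} Order the slots $e_1,e_2,\dots$ of a block so that $\xi_e+a_e$ is nondecreasing. By \eqref{block} and \eqref{allow},
\[
j(\xi_{e_j}+a_{e_j})\geq\sum_{h\leq j}(\xi_{e_h}+a_{e_h})\geq\tau_1+\dots+\tau_j+(j-1)\Delta\geq j\tau_j.
\]
Put the token $\tau_j$ in the slot $e_j$, and do so in every block. Each slot $e$ receives at most $\xi_e+a_e$. By \eqref{allow} and \eqref{xs}, rival $i$ receives at most $x_i+\Delta-s_i<d_i$.
\end{proof}

In the second lemma we follow \citet{Raicu} in starting from a distribution that fails for one rival only and shrinking the unused capacity of the others by exchanges. The explicit threshold comes from arranging the exchanges along a suitable perfect matching.

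\begin{lem}\label{repair}
Let $1\leq q\leq m-1$ and $c\geq m^3\Gamma/\gamma$. If the first $q-1$ rivals can be served and $D_q>cV_q+b_q$, then the first $q$ rivals can be served.
\end{lem}

\begin{proof}
Let $u_1<\dots<u_r$ be the values of $v_1,\dots,v_q$, with multiplicities $\mu_1,\dots,\mu_r$. A token of value $u_l$ is said to be of \emph{level} $l$. If $r=1$, then $d_q\geq D_q/q>cv_q$ and we are done. Let $r\geq2$ and $\gamma_l=u_{l+1}-u_l$. Note that $b_q\leq(q-1)\Gamma$.

\emph{Step 1. Slacks.} Among the distributions to the first $q$ rivals with $y_i<d_i$ for all $i<q$, choose one that minimizes $y_q$. Suppose that $y_q\geq d_q$. Then $\sum_{i<q}(d_i-y_i)>b_q$. So we can choose \emph{bounds} $d_i'\in(y_i,d_i]$ for $i<q$, and $d_q'=y_q$, such that
\[
b_q<E\leq q\Gamma,\qquad\text{where }E=\sum_{i\leq q}(d_i'-y_i).
\]
All bounds are at most $y_q\leq cu_r$. The \emph{slack} of a rival is its bound minus its current total. Exchanges of tokens keep the sum of the slacks equal to $E$. We shall make all slacks positive, which contradicts the minimality of $y_q$.

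\emph{Step 2. Home levels.} Consider the $q\times q$ matrix that records how many of the $c$ tokens corresponding to $v_p$ are held by rival $i$. Its row and column sums equal $c$. We claim that its entries of size at least $4c/m^2$ contain a perfect matching. If not, Hall's theorem gives an $a\times a'$ submatrix with $a+a'=q+1\leq m$ all of whose entries are smaller. Its sum is then less than $4aa'c/m^2\leq c$. But this sum is at least $ac-(q-a')c=c$, a contradiction.

The matching gives each rival a \emph{home level}, with $\mu_l$ rivals at level $l$. Each rival holds at least $4c/m^2\geq4m\Gamma/\gamma$ tokens of its home level. Call a rival \emph{top} if its home level is $r$, and \emph{lower} otherwise. Let $E_0$ be the total slack of the top rivals at this point.

\emph{Step 3. Exchanges.} If rival $q$ is lower, we make a preliminary exchange. A top rival has a smaller total than rival $q$, so rival $q$ can exchange one of its tokens for a smaller token of that rival. In either case, all lower rivals now have positive slack.

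Put $\beta_i=\gamma_l$ for a lower rival $i$ of home level $l$, and $\beta_i=\gamma_{r-1}$ for a top rival. Repeat the following as long as some top rival $z$ has slack at most $0$. Since $\sum_{i\neq z}\beta_i=b_q<E$, some rival $i\neq z$ has slack greater than $\beta_i$. We call it \emph{active}.
\begin{itemize}
\item If $i$ is lower, it picks a token of its home level $l$.
\item If $i$ is top, it picks a token of any level $l<r$. It has one, since its total is less than $d_i'\leq cu_r$.
\end{itemize}
The active rival exchanges this token for a token of level $l+1$ held by a \emph{partner}. The partner is $z$ if $l+1=r$, and any rival of home level $l+1$ otherwise. This moves the amount $\gamma_l\geq\gamma$ of slack, which we call the \emph{size} of the exchange, from the active rival to the partner. Lower rivals keep positive slack throughout.

\emph{Step 4. Counting.} It remains to show that the procedure stops and that no rival runs out of tokens of its home level. The following estimates hold at every stage.

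A top rival gains slack only in the role of $z$. So once its slack is at most $\gamma_{r-1}$, it stays so, and the rival is never active again. After an exchange in which it is active, its slack exceeds $-\Gamma$. Hence the exchanges with a top active rival have total size at most $E_0+\mu_r\Gamma$. After the preliminary exchange, the lower rivals have total slack at most $E-E_0+(r-1)\Gamma$. Since $r-1+\mu_r\leq q$, these two quantities add up to at most $2q\Gamma$.

Fix $l<r$. The group of rivals with home level at most $l$ keeps positive total slack. It loses slack only when the active rival has home level $l$. It gains slack only when the active rival is top and the partner is in the group. Therefore the exchanges whose active rival has home level $l$, together with those whose active rival is top and whose partner has home level $l+1$, have total size at most $2q\Gamma$.

It follows that a rival gives away a token of its home level at most $2q\Gamma/\gamma$ times as the active rival, at most $2q\Gamma/\gamma$ times as the partner, and at most once in the preliminary exchange. The sum is less than $4m\Gamma/\gamma$. So every exchange can be carried out, there are finitely many of them, and at the end all slacks are positive.
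\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use Lemma~\ref{tokens}. Any $j$ rivals together receive at least $cV_j$, which proves (a). Part (c) follows from Lemma~\ref{repair} by induction on $q$.

For (b), we show by induction on $j$ that the first $j$ rivals can be served. The case $j=0$ is trivial. For $j\geq1$ put
\[
h(i)=D_i-cV_i-i\Delta_j\qquad(0\leq i\leq j).
\]
Let $p$ be the largest minimizer of $h$ on $\{0,\dots,j-1\}$. By induction, the first $p$ rivals can be served. For $p<i<j$ we have $h(i)>h(p)$. Also $h(j)>-\Delta_j$ by \eqref{suf}, and $h(p)\leq h(0)=0$. Hence $h(i)-h(p)>-\Delta_j$ for all $p<i\leq j$, that is,
\[
D_i-D_p>c(V_i-V_p)+(i-p-1)\Delta_j.
\]
List the tokens corresponding to $v_{p+1},\dots,v_j$ in order. Any $j-p$ consecutive ones come from weights whose indices differ by at most $\ell_j$, so they differ by at most $\Delta_j$. By Lemma~\ref{rounding}, these tokens can be distributed successfully to the rivals $p+1,\dots,j$.
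\end{proof}

The next example shows that every margin in \eqref{suf} is needed for a classical rule, at an actual profile.

\begin{ex}\label{antiplurality}
Take the Antiplurality rule $w=(1,\dots,1,0)$, with $2\leq j\leq m-1$ and $c\geq j$. Here $V_i=i-1$, and $\Delta_i=1$ for $i\geq2$. Let $c$ voters rank $A_k$ first and $A_1$ second, and let all other voters rank $A_1$ first. Among the latter, $A_k$ and $j-1$ of the rivals other than $A_1$ are each ranked last $c+1-j$ times. Each of the remaining $m-1-j$ rivals other than $A_1$ is ranked last $c+3-j$ times. Then $A_1$ is the unique sincere winner, and the leads are
\[
j-1,\ \underbrace{c,\dots,c}_{j-1},\ c+2,\dots,c+2.
\]
The $j$-th inequality of \eqref{suf} becomes an equality, and all the others hold. The first $j$ rivals can absorb at most $D_j-j=cV_j-1$ points, so the profile is not manipulable.
\end{ex}

We say that a rule has \emph{equal steps} if there is $g>0$ such that every step is $0$ or $g$. The weight $w_1$ is unrestricted. This class contains all rules with three alternatives, all approval rules, the Borda rule and its truncations. Call a value of $v_1,\dots,v_{m-1}$ \emph{intermediate} if it is neither the smallest nor the largest. Let $\mu$ be the least multiplicity of an intermediate value, with $\mu=\infty$ if there is none. Finally, let $\bar d_i$ be the largest element of $cv_1+g\mathbb{Z}$ that is strictly less than $d_i$.

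\begin{cor}\label{exact}
Consider a rule with equal steps and suppose that $c\mu\geq m-2$, which holds in particular if $c\geq m-2$. A profile is manipulable by $Coal_{A_k}$ if and only if
\begin{equation}\label{rounded}
\bar d_1+\dots+\bar d_j\geq cV_j\qquad(j=1,\dots,m-1).
\end{equation}
\end{cor}

\begin{proof}
Every total $y_i$ lies in $cv_1+g\mathbb{Z}$. So the conditions $y_i<d_i$, $y_i\leq\bar d_i$ and $y_i<\bar d_i+g$ are equivalent, and \eqref{rounded} is necessary.

Two weights that differ by more than $g$ are separated by all copies of some intermediate value, so their indices differ by more than $\mu$. Since $\ell_j\leq\mu$, we get $\Delta_j\leq g$. Thus \eqref{rounded} implies \eqref{suf} for the leads $\bar d_i+g$, and Theorem~\ref{main}(b) applies.
\end{proof}

For $m=3$ this is \eqref{three}. We now examine how far the other statements can be improved. Part (ii) below is the optimality result of \citet{Raicu}, included for completeness.

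\begin{prop}\label{sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For all $c\geq1$ and $2\leq j\leq m-1$, there is an approval rule for which Theorem~\ref{main}(b) fails if equality is allowed in the $j$-th inequality alone.
\item[(ii)] For every rule with $v_1<\dots<v_{m-1}$ and all $c$ and $j$, system \eqref{suflarge} is not sufficient if equality is allowed in the $j$-th inequality alone.
\item[(iii)] For $m\geq4$ and any prescribed ratio $\Gamma/\gamma>1$, there is a rule for which \eqref{suflarge} is not sufficient whenever $m-2\leq c<(m-3)(\Gamma/\gamma-1)$.
\item[(iv)] If a rule has equal steps and exactly one intermediate value, then \eqref{rounded} is sufficient if and only if $c\mu\geq m-2$. In particular, it is not sufficient for $v=(0,\dots,0,1,2)$, $m\geq4$ and $c=m-3$.
\item[(v)] If a rule does not have equal steps, then for every $c$ there is a vector $x$ with the following properties. Its entries lie in $cv_1$ plus the group generated by the steps, its $j$ smallest entries sum to at least $cV_j$ for all $j$, and no distribution satisfies $y\leq x$.
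\end{enumerate}
\end{prop}

\begin{proof}
In (i) and (ii), the leads $d_{j+1},\dots,d_{m-1}$ are taken very large.

(i) Let $v$ consist of $j-1$ zeros followed by ones, and let $(d_1,\dots,d_j)=(1,\dots,1,c)$. Then $D_j=cV_j+(j-1)\Delta_j$ and the other inequalities hold. The first $j$ rivals must receive at least $c$ points and can absorb only $c-1$.

(ii) Let $d_i=cv_i+(v_{i+1}-v_i)$ for $i<j$, and $d_j=cv_j$. Then $D_j=cV_j+b_j$ and the other inequalities hold. By induction, each rival $i<j$ must take all tokens of value $v_i$. Rival $j$ then receives at least $d_j$.

(iii) Let $v=(0,1,\dots,1,1+\gamma)$ with $0<\gamma<1=\Gamma$, and let the leads be $(m-2,c,\dots,c)$. We have $b_j=j-1$ for $j\leq m-2$, and these inequalities hold. Since $b_{m-1}=1+(m-3)\gamma$, the last inequality reads $c\gamma<(m-3)(1-\gamma)$, and it holds too. Rival $i$ can take at most $d_i-1$ nonzero tokens. This makes $c(m-2)-1$ in all, whereas there are $c(m-2)$ such tokens.

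(iv) One direction is Corollary~\ref{exact}. For the other, normalize the values to $0,1,2$ and let $c\mu\leq m-3$. There is a distribution in which one rival has only $0$'s, one has only $2$'s, and $c\mu$ others have exactly one token of value $1$ each. In its vector of totals, replace the entries $0$ and $2c$ of the first two rivals by $1$ and $2c-1$, and call the result $x$. This does not decrease the sum of the $j$ smallest entries for any $j$. So the leads $x_i+1$ satisfy \eqref{rounded}, with equality for $j=m-1$, and a successful distribution must have $y=x$. But $x$ has $c\mu+2$ odd entries, and there are only $c\mu$ odd tokens.

(v) Let $v_{p+1}-v_p=\Gamma>\gamma$. Obtain $x$ from $cv$ by adding $\gamma$ to entry $p$ and subtracting $\gamma$ from entry $p+1$. The first two properties hold. If $y\leq x$, then $y=x$, because the sums agree. Then the rivals $1,\dots,p$ receive $cV_p+\gamma$. But any $cp$ tokens sum either to $cV_p$ or to at least $cV_p+\Gamma$.
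\end{proof}

By (v), the rules with equal steps are the only ones for which rounding the leads can give an exact criterion. For general weights there is also a computational obstacle, which does not disappear when $c\geq m-2$. It is proved in Appendix~A.

\begin{prop}\label{hard}
Given the weights, the leads and $c$, it is NP-hard to decide whether a successful distribution exists. This holds even if $c\geq m-2$ and all data are integers bounded by a polynomial in $m$.
\end{prop}

\section{Some numerical results}\label{numerical}

We begin with two profiles from \citet{DT}. Their finite counterexample has $w=(1,0.9,0)$, $c=8$ and leads $0.4$ and $7.1$. The rounded leads are $0$ and $6.3$, whose sum is less than $7.2$. So Corollary~\ref{exact} correctly declares the profile not manipulable. Their four-alternative Borda example, read as an election with nine voters, has $c=5$ and leads $6,7,8$. System \eqref{rounded} reads $5\geq0$, $11\geq5$, $18\geq15$, so no voter has to be split. Indeed, three ballots $(A_2,A_1,A_3,A_4)$ and two ballots $(A_2,A_4,A_3,A_1)$ give $15$ points to $A_2$ and $13$ to each rival.

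The condition on $c$ in Corollary~\ref{exact} matters at actual profiles. Take $w=(3.5,2,1,0)$ and three voters with preferences
\[
(A_2,A_1,A_3,A_4),\qquad(A_3,A_1,A_2,A_4),\qquad(A_4,A_1,A_2,A_3).
\]
The sincere winner is $A_1$, and $Coal_{A_2}$ has $c=1=m-3$ member. The rounded leads are $1,1,1$ and satisfy \eqref{rounded}. Yet some rival must receive $2$ points, so the profile is not manipulable.

Table~\ref{tab} shows the margin in the last inequality for four rules with ten alternatives. For the first two rules, rounding the leads gives an exact criterion for all $c$ and for $c\geq8$, respectively.

\begin{table}[ht]
\caption{Margins for $m=10$ and $j=9$}\label{tab}
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & \multicolumn{4}{c|}{$8\Delta_9$} & \\
\cline{2-5}
Weights & $c=1$ & $c=2$ & $c=4$ & $c\geq8$ & $b_9$\\
\hline
Antiplurality & 8 & 8 & 8 & 8 & 8\\
Borda & 64 & 32 & 16 & 8 & 8\\
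$(12,10,8,7,6,5,4,3,2,1)$ & 72 & 40 & 24 & 16 & 9\\
$(25,18,15,12,10,8,6,4,2,1)$ & 136 & 80 & 48 & 24 & 17\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{rmk}
Let $M^*$ be the best winning margin that the coalition can secure, that is, the maximum of $\min_i(d_i-y_i)$ over all distributions. Put $M_0=\min_j(D_j-cV_j)/j$. Apply Theorem~\ref{main}(a) and (b) to the leads $d_i-M$ for varying $M$, and note that $\Delta_j\leq\Delta_{m-1}$. This gives
\[
M_0-\frac{m-2}{m-1}\,\Delta_{m-1}\leq M^*\leq M_0.
\]
The randomized algorithm of \citet{KHH} has an error bound of $c$ times the largest difference between weights $\beta$ positions apart, where $\beta$ is of order $\sqrt{m\log m}$. The closed formula above is at least as accurate whenever $c^2\beta\geq m-2$, since then $\ell_{m-1}\leq c\beta$.
\end{rmk}

\section{Conclusion}\label{concl}

The inequalities that describe manipulation by divisible voters carry over to every finite electorate with explicit margins. They become exact after rounding for rules with equal steps and coalitions of at least $m-2$ voters. Three questions are not settled here. First, the worst-case threshold in Theorem~\ref{main}(c) lies between the orders $m\,\Gamma/\gamma$ and $m^3\,\Gamma/\gamma$, and we have not determined the exponent of $m$. Second, the threshold in Corollary~\ref{exact} is optimal for the class, and for each rule with at most one intermediate value, but a particular rule with more intermediate values may have a smaller one. Third, system \eqref{rounded} could be used to count manipulable profiles exactly for finite $n$.

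\subsection*{Appendix A: Proof of Proposition~\ref{hard}}

We reduce from the following problem, which is NP-complete \citep{Gonzalez}. We are given $N$ elements and $N$ triples of elements, each element lying in exactly three triples. The question is whether some of the triples partition the elements.

Form a graph whose vertices are the elements, the triples and a sink. Join each triple to its three elements by edges with $a_e=1$, and to the sink by an edge with $a_e=3$. Number the edges $e=1,\dots,L$, where $L=4N$. Give each element the demand $2$, each triple the demand $3$, and the sink the demand $N$. The demands sum to $6N=\sum_ea_e$.

Let $m=10N+2$, $c=m-2$ and $X=cL^4+1$, and put
\[
h_e=X+eX^2+e^2X^3+e^3X^4+e^4X^5.
\]
The weights $w_2,\dots,w_m$ consist of a \emph{light} weight $h_e$ and a \emph{heavy} weight $h_e+a_e$ for each edge, together with $2N+1$ zeros. Let $w_1=w_2$. For each edge there are two rivals, with \emph{targets} $(c-1)h_e$ and $(c-1)(h_e+a_e)$. For each vertex there is one rival, whose target is the demand of the vertex plus the sum of $h_e$ over its edges. Each lead is the target plus $1$. The targets sum to the total value of the tokens, so a distribution is successful exactly when every rival meets its target. Sums of $c$ tokens produce no carries in base $X$, so these equalities can be read digit by digit.

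Suppose that a successful distribution exists. A rival attached to an edge $e$ holds $c-1$ nonzero tokens. Their edge numbers have mean $e$ and mean square $e^2$, so they all equal $e$. By the units digit, these tokens are all light for the first rival and all heavy for the second. One light and one heavy token of each edge remain for the vertex rivals.

A vertex other than the sink has degree at most $4$. The number of its nonzero tokens equals its degree, and their edge numbers have the same first four power sums as the numbers of its own edges. By Newton's identities, it holds exactly one token of each of its edges. By the units digit, a triple holds the heavy tokens of all three of its element edges or of none. Call it \emph{chosen} in the first case. Each element holds the heavy tokens of exactly two of its three edges, so it lies in exactly one chosen triple. Thus the chosen triples partition the elements.

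Conversely, suppose that some $N/3$ triples partition the elements. Give the edge rivals their $c-1$ tokens as above. Give each of the $N/3$ triples the heavy tokens of its element edges, and give the sink the heavy tokens of their sink edges. Give every other triple the heavy token of its sink edge, and give the heavy tokens of its element edges to the elements. Each remaining light token goes to the other end of its edge. Every rival now meets its target with at most $c$ nonzero tokens, and the zero tokens complete the distribution. \qed

\end{document}
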